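\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{convention}{Convention}
\newcommand{\E}{\mathbf{E}}
\newcommand{\EM}{\mathbf{EM}}
\newcommand{\e}[1]{\xrightarrow{#1}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\half}[1]{\lfloor #1/2\rfloor}
\newcommand{\nf}{\blacktriangleright}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\ro}[1]{\mathsf{#1}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}

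\title{On the Decision Problem for E-Mingle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
E-Mingle is Anderson and Belnap's logic of entailment $\E$ together with the mingle axiom for implications. We prove that it is undecidable. The same holds for every set of formulas between the positive part of $\E$ and E-Mingle. The proof reduces the halting problem for queue machines to a coloring problem for ternary frames. In the presence of mingle these frames can simulate a queue only with losses, and the contraction axiom is used to make every loss detectable.
\end{abstract}

\section{Introduction}

Five propositional systems are at the center of Anderson and Belnap's study of entailment \cite{AB75}. Three of them are the relevance logics $\mathbf T$, $\E$ and $\mathbf R$. The other two are obtained by adding a mingle axiom. The logic $\mathbf{RM}$ extends $\mathbf R$ by $A\to(A\to A)$. The logic $\EM$ (E-Mingle) extends $\E$ by the same principle, restricted to implications:
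\[
\tag{M}(A\to B)\to((A\to B)\to(A\to B)).
\]

The decision problem is solved for four of the five. Meyer showed that $\mathbf{RM}$ is decidable \cite[\S29.3]{AB75}. Urquhart \cite{Ur84} showed that $\mathbf T$, $\E$ and $\mathbf R$ are not, using the coordinatization of modular lattices. Recently Knudstorp \cite{Kn26} used tilings to prove the undecidability of an interval of positive logics, which also includes the semilattice logic. Neither theorem covers $\EM$, since (M) fails in the models on which they are based. As far as we know, the decision problem for $\EM$ has remained open.

On which side should one expect $\EM$ to lie? Over $\mathbf R$, the axiom (M) already yields $\mathbf{RM}$, and so it turns an undecidable logic into a decidable one. Over $\E$ it still obstructs the usual encodings. It forces chains of points in a model to have shortcuts, so that a word stored along a chain cannot be distinguished from its subwords.

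In this paper we show that $\EM$ is nevertheless undecidable. We accept the shortcuts, and regard a chain as the content of a queue that may lose symbols. By repeated use of contraction we force an arbitrarily long path that \emph{ends} in a prescribed point, and at the same time we record its length in a second chain. The record is then sent back along the path. A count shows that it can be consumed completely only if the path describes an exact computation. The idea of exposing the losses of an unreliable device by such a count is known from the theory of lossy and reset counter machines \cite{Ma03,SZ19}. The main work here is to construct, for each infinite computation, a model of $\EM$ in which all of this happens.

In what follows we first translate the problem into a coloring problem for frames (Section~\ref{frames}). Then we associate a coloring problem with each machine (Section~\ref{spec}), and prove the two directions of the reduction (Sections~\ref{extract} and~\ref{model}). The main theorem is derived in Section~\ref{main}.

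\section{Preliminaries}

Formulas are built from variables by $\to,\wedge,\vee,\neg$. A formula is \emph{positive} if $\neg$ does not occur in it. We write $\Box A$ for $(A\to A)\to A$.

\begin{defi}[\cite{AB75}]
The rules of $\E$ are modus ponens and adjunction. Its axioms are:
\begin{enumerate}[({A}1)]
\item $((A\to A)\to B)\to B$
\item $(A\to B)\to((B\to C)\to(A\to C))$
\item $(A\to(A\to B))\to(A\to B)$
\item $A\wedge B\to A$, \ $A\wedge B\to B$, \ $(A\to B)\wedge(A\to C)\to(A\to B\wedge C)$
\item $A\to A\vee B$, \ $B\to A\vee B$, \ $(A\to C)\wedge(B\to C)\to(A\vee B\to C)$
\item $A\wedge(B\vee C)\to(A\wedge B)\vee C$
\item $\Box A\wedge\Box B\to\Box(A\wedge B)$
\item $(A\to\neg A)\to\neg A$, \ $(A\to\neg B)\to(B\to\neg A)$, \ $\neg\neg A\to A$
\end{enumerate}
$\E^+$ is the system (A1)--(A7) in the positive language. $\EM$ is $\E$ with (M), and $\EM'$ is $\E$ with
\[
\tag{M$'$}(A\to B)\to((C\to D)\to(A\to B)\vee(C\to D)).
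\]
\end{defi}

We identify a system with its set of theorems. The system $\EM'$ is considered in \cite{Ro22}, and clearly $\EM\subseteq\EM'$. We use the standard facts that $\E^+$ proves the prefixing law $(A\to B)\to((C\to A)\to(C\to B))$, the law $A\wedge(A\to B)\to B$, and $(T\to A)\to A$ whenever $T$ is a conjunction of formulas of the form $B\to B$.

The problem that we reduce is the following.

\begin{defi}
A \emph{recurrence} is a triple $\Phi=\tup{\Sigma,r_0,f}$, where $\Sigma$ is a finite set, $r_0\in\Sigma$, and $f$ is a partial function from $\Sigma^2$ to $\Sigma$ that is defined at $(r_0,r_0)$. It determines the sequence
\[
r_{k+1}=f(r_k,r_{\half k}).
\]
$\Phi$ is \emph{total} if $r_k$ is defined for all $k$.
\end{defi}

\begin{lem}\label{rec}
The halting problem is many-one reducible to the set of recurrences that are not total.
\end{lem}
\begin{proof}
Deterministic machines with a single queue simulate Turing machines (see \cite{SS63}). We may assume that the machine starts with one symbol in the queue, never empties the queue, makes at least one step, and in each step removes one symbol and appends at most two. It halts when no transition applies. Add a blank symbol, pad each appended word to length two, and let the machine answer a blank by appending two blanks without changing state.

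Let $\gamma_0,\gamma_1,\ldots$ be the symbols in the order in which they enter the queue, and let $q_i$ be the state in which $\gamma_i$ is read. Then $(q_i,\gamma_i)$ determines $q_{i+1}$, $\gamma_{2i+1}$ and $\gamma_{2i+2}$. Hence $r_k=(q_{\half k},\gamma_k,k\bmod2)$ satisfies a recurrence that can be computed from the machine. It is total iff the machine does not halt.
\end{proof}

\section{Frames and Specifications}\label{frames}

We use two variants of the Routley--Meyer frames \cite{RM72}. The weak one serves for completeness, and the strong one for soundness.

\begin{notation}
Let $\circ$ assign a subset of $K$ to each pair of elements of $K$. We write $p\e{y}q$ for $q\in y\circ p$, and call this an \emph{edge} with \emph{source} $p$, \emph{label} $y$ and \emph{target} $q$. We put $R_y=\{(p,q)\mid p\e yq\}$.
\end{notation}

\begin{defi}
A \emph{weak frame} is a triple $\tup{K,\circ,O}$, where $O\subseteq K$, such that:
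\begin{enumerate}[(F1)]
\item For every $x$ we have $x\e xx$, and $o\e xx$ for some $o\in O$.
\item If $x\in y\circ z$ and $p\e xq$, then $p\e ym\e zq$ for some $m$, and $p\e zm'\e yq$ for some $m'$.
\item If $p\e yq$, then $p\e ym$ and $p\e mq$ for some $m$.
\end{enumerate}
It is a \emph{mingle frame} if $O=\{o\}$, $R_o$ is the identity relation, and:
\begin{enumerate}[(F1)]\setcounter{enumi}{3}
\item If $x\in y\circ z$, then $R_x\subseteq R_y$ or $R_x\subseteq R_z$.
\end{enumerate}
\end{defi}

In a mingle frame we interpret variables by arbitrary subsets of $K$, the connectives $\wedge$ and $\vee$ by intersection and union, and $X\to Y$ by the set of all $y$ such that $R_y[X]\subseteq Y$. Thus $o\in X\to Y$ iff $X\subseteq Y$. To take care of negation we attach a mirror image to the frame, in the manner of Meyer's conservativity proofs \cite{Me73}.

\begin{lem}\label{sound}
Every positive theorem of $\EM'$ is true at $o$ in every mingle frame, under every interpretation.
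\end{lem}
\begin{proof}
Let $K'$ be the disjoint union of five \emph{levels}, in this order:
\[
\{\infty^*\},\quad K^*=\{x^*\mid x\in K\},\quad\{\dagger\},\quad K,\quad\{\infty\}.
\]
Extend $*$ to an involution with $\dagger^*=\dagger$. Let $R'_\infty$ consist of all pairs that go from a lower level to a higher one, and of the loops at $\infty^*$, $\dagger$ and $\infty$. For $y\in K$ let $R'_y=R'_\infty\cup R_y\cup\{(q^*,p^*)\mid(p,q)\in R_y\}$. Call the points of the three lowest levels \emph{low}, and put $R'_y=K'\times K'$ for low $y$.

Condition (F1) is clear. So are the facts that $x^*\e xx$, and that $p\e yq$ implies $q^*\e yp^*$. For (F2) and (F4), let $x\in y\circ z$. If $y$ or $z$ is low, then both compositions of $R'_y$ and $R'_z$ are universal, because every point has an $R'_\infty$-successor and an $R'_\infty$-predecessor. Otherwise $x=\infty$ or $x,y,z\in K$. Then the conditions follow from those for $K$, since every pair in $R'_\infty$ factors into two such pairs. For (F3) take $m=y$ if $y$ is low, $m=\dagger$ if $p$ is low, and $m=\infty$ if $q=\infty$. In the remaining case $y,p,q\in K$.

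Call $X\subseteq K'$ a \emph{proposition} if $R'_\infty[X]\subseteq X$, and let $\neg X=\{p\mid p^*\notin X\}$. Propositions are closed under all four connectives. For propositions we again have $o\in X\to Y$ iff $X\subseteq Y$. Hence the rules preserve truth at $o$, and (A4)--(A6) are true there. The axioms (A1), (A2), (A3) and (M$'$) follow from (F1), (F2), (F3) and (F4), respectively, and (A8) follows from the two facts about $*$.

For (A7) it suffices to show that $\Box X=I\to X$, where $I=\{o,\infty\}$. Since $I\subseteq X\to X$, we have $\Box X\subseteq I\to X$. Conversely, $I\to X\subseteq X$ by (F1), so (A2) gives $I\to X\subseteq(X\to X)\to(I\to X)\subseteq\Box X$.

Finally, add $\infty$ to the value of each variable. By induction, the value of each positive formula in $K'$ is its value in $K$ together with $\infty$.
\end{proof}

\begin{defi}
A \emph{specification} consists of a finite set of \emph{colors}, among them a \emph{unit color} and a \emph{start color}, and of finitely many constraints of two kinds.
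\begin{enumerate}[(1)]
\item A \emph{prohibition} forbids a given coloring of one edge, or of two edges such that the target of the first is the source or the label of the second.
\item A \emph{demand} $(\gamma,\alpha,\alpha')$ says that each point of color $\gamma$ labels some edge whose source has color $\alpha$ and whose target has color $\alpha'$.
\end{enumerate}
A \emph{weak model} of the specification is a colored weak frame that satisfies the constraints, in which the start color occurs and all points of $O$ have the unit color. It is a \emph{mingle model} if the frame is a mingle frame, and only $o$ has the unit color.
\end{defi}

\begin{prop}\label{formula}
From a specification one can compute a positive formula $\varphi$ such that:
\begin{enumerate}[(1)]
\item If the specification has a mingle model, then $\varphi\notin\EM'$.
\item If $\varphi\notin\E^+$, then the specification has a weak model.
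\end{enumerate}
\end{prop}
\begin{proof}
Take variables $J$, $P_\gamma$ and $Q_{\alpha\alpha'}$, where the indices are colors. Let $T$ be the conjunction of $X\to X$ over all these variables $X$. Put
\[
U=J\vee\bigvee_\gamma P_\gamma,\qquad Z_\gamma=J\vee\bigvee_{\gamma'\neq\gamma}P_{\gamma'}.
\]
Let $H$ be the conjunction of $T$ and the following formulas:
\begin{itemize}
\item $U\to(U\to U)$, \ $J\to(U\to J)$, \ $U\to(J\to J)$, \ and \ $T\to P_{\rm unit}$.
\item $P_\gamma\wedge P_{\gamma'}\to J$ for $\gamma\ne\gamma'$, and $P_\alpha\to(P_{\alpha'}\to Q_{\alpha\alpha'})$ for all $\alpha,\alpha'$.
\item $P_{\gamma_1}\to(P_{\gamma_2}\to Z_{\gamma_3})$ for each forbidden edge whose label, source and target have colors $\gamma_1,\gamma_2,\gamma_3$. For a forbidden pair of edges we take this formula for the second edge, and conjoin $Q_{\alpha\alpha'}$ to the variable of the shared point. Here $\alpha$ and $\alpha'$ are the colors of the label and the source of the first edge.
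\item $P_\gamma\wedge(P_\alpha\to Z_{\alpha'})\to J$ for each demand $(\gamma,\alpha,\alpha')$.
\end{itemize}
Let $\varphi=H\to(P_{\rm start}\to J)$.

(1) Interpret $J$ by $\emptyset$ and $P_\gamma$ by the points of color $\gamma$. Interpret $Q_{\alpha\alpha'}$ by the targets of the edges whose label has color $\alpha$ and whose source has color $\alpha'$. If $y\neq o$, then the edge $o\e yy$ refutes $P_{\rm unit}\to P_{\rm unit}$ at $y$, so $T$ is true only at $o$. Now $H$ is true at $o$, while $P_{\rm start}\to J$ is not. Lemma~\ref{sound} applies.

(2) We consider only positive formulas in the above variables, and let $\Lambda=\{A\mid H\to A\in\E^+\}$. This set contains the conjuncts of $H$, and is closed under adjunction. It is closed under modus ponens by the law $A\wedge(A\to B)\to B$. By induction on $A$, $\E^+$ proves $T\to(A\to A)$. Hence, by prefixing, it proves $T\to(A\to B)$ whenever it proves $A\to B$. All axioms are implications, so $\Lambda$ contains all theorems of $\E^+$ in our variables. By assumption, $P_{\rm start}\to J\notin\Lambda$.

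We now form the canonical frame. A \emph{theory} is a set of formulas closed under adjunction and under the implications in $\Lambda$. It is \emph{prime} if it contains a disjunct of each of its disjunctions. For theories $a$ and $b$, let $a*b$ be the theory $\{B\mid A\to B\in a\text{ for some }A\in b\}$. We need the usual extension lemmas \cite{RM72}, \cite[\S48]{ABD92}:
\begin{enumerate}[(i)]
\item If $A\to B\notin\Lambda$, then some prime theory contains $A$ and omits $B$.
\item If $a*b\subseteq q$ and $q$ is prime, then either one of $a$ and $b$ can be enlarged to a prime theory so that the inclusion is preserved.
\item If $y$ is prime and $A\to B\notin y$, then $y*p\subseteq q$ for some prime theories $p$ and $q$ with $A\in p$ and $B\notin q$.
\end{enumerate}
For prime theories define $p\e yq$ by $y*p\subseteq q$, and let $O$ be the set of prime theories that contain $T$. By prefixing and (A2), $(y*z)*p$ includes $y*(z*p)$ and $z*(y*p)$. By (A3), $(y*p)*p\subseteq y*p$. Also $x*x\subseteq x$, and $x*b\subseteq x$ for the theory $b$ generated by $T$. Together with (ii), these inclusions give (F1)--(F3).

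Keep only the prime theories that contain $U$ and omit $J$. Each contains exactly one $P_\gamma$, and this is its color. Suppose that the points given in (F1), (F2) or (F3) are kept. Then so are the witnesses. Indeed, they contain $U$ because of $U\to(U\to U)$ or $T\to P_{\rm unit}$, and if one of them contained $J$, then so would the target of the given edge. The prohibitions hold by the corresponding conjuncts of $H$. The demands hold by (iii) and the same argument about $U$ and $J$. The start color occurs by (i).
\end{proof}

\section{The Specification of a Recurrence}\label{spec}

Fix a recurrence $\Phi=\tup{\Sigma,r_0,f}$. A \emph{cell} is a pair $t=(j,a)\in\{0,1\}\times\Sigma$, and $j$ is its \emph{parity}. Put $t_0=(0,r_0)$.

A \emph{state} is a triple $s=(i,a,a')$ such that $i\in\{0,1,2,3\}$ and $f(a,a')$ is defined. We call $i$ its \emph{phase}, and add phases modulo 4. There is also an \emph{initial} state $s_0$, which is a separate copy of $(0,r_0,r_0)$. With each state we associate two cells:
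\[
\inn(s)=(\half i,a'),\qquad\out(s)=(i+1\bmod2,\ f(a,a')).
\]
A \emph{successor} of $s$ is any non-initial state of the form $(i+1,f(a,a'),a'')$. Thus the third component of a state is a guess of $r_{\half k}$. The purpose of the specification is to verify these guesses.

\begin{defi}
The \emph{tags} are $\nu,\eta,\beta_0,\beta_1,\delta_0,\delta_1,\pi_0,\pi_1$, all cells $t$, and a symbol $\varepsilon_t$ for each cell $t$. The following sets of tags are \emph{legal}:
\begin{itemize}
\item the \emph{basic} sets $\{\beta_j\}$, $\{\nu,\delta_j\}$ and $\{\nu,\varepsilon_t\}$;
\item $U_j=\{\nu,\delta_j,\pi_j\}$, and $V_t=\{\nu,\beta_0,\beta_1,\delta_j,\pi_j,t,\varepsilon_t\}$, where $j$ is the parity of $t$;
\item $\{\nu,\eta\}$, $\{\nu,\beta_j\}$, $\{\nu,\beta_0,\beta_1\}$, $\{\nu,\eta,\beta_0,\beta_1\}$, and the set of all tags.
\end{itemize}
A set of tags is \emph{active} if it contains $\pi_0$ or $\pi_1$. It \emph{fits} the cell $t=(j,a)$ if it contains neither $\pi_{1-j}$ nor a cell other than $t$.
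\end{defi}

Note that $\{\beta_j\}$ and $\{\nu,\eta\}$ have no proper legal subsets, and that every legal subset of $U_j$ contains $\nu$.

\begin{convention}
Indices of $\beta$ are read modulo 2. We put $\kappa(k)=1$ if $k\equiv1\pmod4$, and $\kappa(k)=0$ otherwise. Properties of the tag set of a point are attributed to the point itself.
\end{convention}

The unit color has no tags. Every other color consists of a legal set of tags and one of the \emph{roles}
\[
\ro{plain},\quad\ro{seed},\quad\ro c(i),\quad\ro c'(i),\quad\ro w(i),\quad\ro x(s),\quad\ro v(s),
\]
where $i$ is a phase and $s$ is a state. The role $\ro c(i)$ is combined only with $\{\beta_i\}$. The start color is $(\{\beta_0\},\ro{seed})$. We write $\tau(p)$ for the tag set of $p$. A \emph{carrier} is a point whose tag set is $\{\nu,\eta\}$. A \emph{head} is a point of some role $\ro x(s)$, and its phase is that of $s$.

\begin{defi}
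The specification $S_\Phi$ has the following constraints.

\smallskip\noindent For every edge $p\e yq$:
\begin{enumerate}[(S1)]
\item Either $\tau(y)\subseteq\tau(q)$, or $p$ does not have the unit color and $\tau(p)\subseteq\tau(q)$.
\item Suppose that $y$ has $\nu$, and that $q$ has role $\ro x(s)$ or $\ro v(s)$. If $p$ is active, then it has role $\ro v(s)$. If $p$ has $\varepsilon_{\inn(s)}$, then it has the tag $\inn(s)$.
\item If $p$ has $\nu$ and $q$ has role $\ro x(s_0)$, then $y$ fits $t_0$.
\end{enumerate}
For every two edges $p\e ym$ and $p'\e mq$:
\begin{enumerate}[(S1)]\setcounter{enumi}{3}
\item If $p$ and $p'$ have role $\ro c(i)$, $y$ is a carrier, and $q$ has role $\ro x(s)$ with $s$ of phase $i$, then $m$ has role $\ro x(s')$ for a successor $s'$ of $s$.
\end{enumerate}
For every path $p\e ym\e zq$:
\begin{enumerate}[(S1)]\setcounter{enumi}{4}
\item If $p$ has role $\ro c(i)$, $y$ has $\delta_0$, $z$ is a carrier, and $q$ is a head of phase $i+1$, then $m$ has role $\ro c'(i)$.
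\item If $p$ has role $\ro c'(i)$, $y$ has $\beta_{i+1}$, $z$ is a carrier, and $q$ is a head of phase $i+1$, then $m$ has role $\ro c(i+1)$.
\item If $p$ has role $\ro c'(i)$, $y$ has $\delta_{\kappa(i+1)}$, and $q$ has role $\ro c(i+1)$, then $\tau(m)=U_{\kappa(i+1)}$.
\item If $p$ has role $\ro c(i)$ or $\ro w(i)$, $y$ has $\nu$, $z$ is active, and $q$ has role $\ro x(s)$ with $s$ of phase $i$, then either $m$ has $\nu$, or $m$ has role $\ro w(i)$ and $z$ fits $\out(s)$.
\item If $p$ has $\eta$, $y$ has $\beta_i$, $z$ is active, and $q$ is a head of phase $i+1$, then $m$ has $\nu$.
\end{enumerate}
The demands are:
\begin{enumerate}[(D1)]
\item Let $\sigma$ be a basic set or $\{\nu,\eta\}$. Each seed with a basic tag set labels an edge whose source and target are seeds with tag set $\sigma$.
\item Each carrier labels an edge from a point of role $\ro c(0)$ to a point of color $(\{\nu,\beta_0,\beta_1\},\ro x(s_0))$.
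\end{enumerate}
\end{defi}

\begin{rem}
Constraints (S4)--(S7) generate a sequence of heads, and a record of its length. Constraint (S9) hands the record to the last head. As a word travels back through the heads, (S2) adds a guessed cell at its lower end, and (S8) allows only matching symbols to disappear from its upper end. The final check is (S3).
\end{rem}

\section{From Models to Recurrences}\label{extract}

Throughout this section we work in a weak model of $S_\Phi$. Write $x\rhd g$ if $x\in g\circ m$ for some $m$. Write $x\nf g$ if $m$ can be chosen to have $\nu$.

\begin{lem}\label{factor}\
\begin{enumerate}[(1)]
\item $\rhd$ and $\nf$ are transitive.
\item If $x\in y\circ z$, then $x\in z\circ y'$ for some $y'$ with $\tau(y)\subseteq\tau(y')$. In particular $x\rhd z$, and $x\nf z$ if $y$ has $\nu$.
\item If $x\rhd g$, then $x\in g\circ m$ for some $m\rhd x$.
\item If $o\in O$ and $x'\in x\circ o$, then $\tau(x)\subseteq\tau(x')$, and $x\nf g$ implies $x'\nf g$.
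\end{enumerate}
\end{lem}
\begin{proof}
(1) If $x\in g\circ m$ and $g\in g'\circ m'$, then (F2) gives $m\e{m'}m''\e{g'}x$. By (S1), $m''$ has $\nu$ if both $m$ and $m'$ do.

(2) Applying (F2) to $o\e xx$ gives $o\e yy'\e zx$. Now use (S1).

(3) If $x\in g\circ m'$, then applying (F2) to $x\e xx$ gives $x\e{m'}m\e gx$. By (2), $m\rhd x$.

(4) The first claim is (S1). If $x\in g\circ m$, then $o\e mm'\e gx'$ by (F2), and $\tau(m)\subseteq\tau(m')$.
\end{proof}

\begin{defi}
Every point is \emph{$0$-grounded}. A point $g$ is \emph{$(h+1)$-grounded} if for each cell $t$ there is an $h$-grounded point $g'$ that has $\varepsilon_t$ and satisfies $g\nf g'$.

A \emph{word} is a finite sequence of active sets of tags. A cell $t=(j,a)$ is used as the letter $\{t,\pi_j\}$, and $\pi_j$ as the letter $\{\pi_j\}$. A point $x$ \emph{holds} a nonempty word $\sigma_1\cdots\sigma_l$ \emph{at depth $h$} if there are points
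\[
x\nf g_l\nf\cdots\nf g_1
\]
such that $\sigma_i\subseteq\tau(g_i)$ for all $i$, and $g_1$ is $h$-grounded. A word \emph{fits} a cell if all its letters do.
\end{defi}

\begin{lem}\label{insert}
If $x$ has role $\ro x(s)$ and holds $\sigma$ at depth $h+1$, then it holds $\inn(s)\,\sigma$ at depth $h$.
\end{lem}
\begin{proof}
Let $g_1,\ldots,g_l$ be as in the definition, and let $g_{l+1}=x$. Choose an $h$-grounded $g_0$ that has $\varepsilon_{\inn(s)}$ and satisfies $g_1\nf g_0$. Take $o\in O$ with $x\in x\circ o$. We find points $g'_i\in g_i\circ o$ by downward induction, starting with $g'_{l+1}=x$.

Suppose that $g'_{i+1}$ has role $\ro x(s)$ or $\ro v(s)$. We have $g_{i+1}\in g_i\circ m$ for some $m$ that has $\nu$. By (F2) there is $g_i'$ with $o\e{g_i}g'_i\e mg'_{i+1}$. By Lemma~\ref{factor}, $g'_{i+1}\nf g'_i$ and $\tau(g_i)\subseteq\tau(g'_i)$. If $i\geq1$, then $g'_i$ is active, so it has role $\ro v(s)$ by (S2).

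Finally, $g'_0$ has the tag $\inn(s)$ by (S2). Since its tag set is legal, it also has the corresponding $\pi_j$. It is $h$-grounded by Lemma~\ref{factor}(4).
\end{proof}

\begin{lem}\label{pop}
Let $c\e{x'}x$, where $x$ has role $\ro x(s)$, the phase of $s$ is $i$, and $c$ has role $\ro c(i)$. Suppose that $x'$ holds $\sigma$ at depth $h$, and that $\sigma$ does not fit $\out(s)$. Then $\sigma=\sigma'\rho$, where $\rho$ fits $\out(s)$ and $x$ holds $\sigma'$ at depth $h$.
\end{lem}
\begin{proof}
Let $x'=g_{l+1}\nf g_l\nf\cdots\nf g_1$ be the witnesses. Suppose that $p\e{g_{j+1}}x$, where $p$ has role $\ro c(i)$ or $\ro w(i)$. This is the case for $j=l$. By (F2) we get $p\e mp'\e{g_j}x$, where $m$ has $\nu$. By (S8) there are two possibilities. If $p'$ has $\nu$, then $x\nf g_j$, and we stop with $\sigma'=\sigma_1\cdots\sigma_j$. Otherwise $g_j$ fits $\out(s)$ and $p'$ has role $\ro w(i)$, and we continue with $j-1$. We must stop at some point, since $\sigma$ does not fit $\out(s)$.
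\end{proof}

\begin{lem}\label{generate}
Let $n=4l>0$. There are states $s_0,s_1,\ldots,s_n$, beginning with the initial one and each a successor of the previous one, and points $c_k,x_k$ $(k\le n)$, such that:
\begin{enumerate}[(1)]
\item $c_k$ has role $\ro c(k\bmod4)$, and $x_k$ has role $\ro x(s_k)$.
\item $c_k\e{x_{k+1}}x_k$ for $k<n$.
\item $x_n$ holds $F=(\pi_1\pi_0)^l$ at depth $n+1$.
\end{enumerate}
\end{lem}
\begin{proof}
Begin with a point of the start color and apply (D1) repeatedly, each time using the last target as the next label. By running through the sets $\{\nu,\varepsilon_t\}$ sufficiently often, we reach an $(n+1)$-grounded seed $e$ that has some $\varepsilon_t$. Five more steps give
\[
Y_0\rhd b_1\rhd b_0\rhd d_1\rhd d_0\rhd e,
\]
where $\tau(d_j)=\{\nu,\delta_j\}$, $\tau(b_j)=\{\beta_j\}$, and $Y_0$ is a carrier. Indices of $b$ are read modulo 2. By (D2) we get $c_0\e{Y_0}x_0$.

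Suppose that $c_k\e{Y_k}x_k$, where $c_k$ and $x_k$ are as in (1), and $Y_k$ is a carrier with $Y_k\rhd b_0,b_1,d_0$. We make four moves.
\begin{enumerate}[(a)]
\item By (F3) there is $x_{k+1}$ with $c_k\e{Y_k}x_{k+1}$ and $c_k\e{x_{k+1}}x_k$. By (S4), it has role $\ro x(s_{k+1})$ for a successor $s_{k+1}$ of $s_k$.
\item By Lemma~\ref{factor}(3), $Y_k\in d_0\circ Y'$ for some $Y'\rhd Y_k$. By (S1), $Y'$ is a carrier. By (F2), $c_k\e{d_0}c'\e{Y'}x_{k+1}$ for some $c'$, and (S5) gives it the role $\ro c'(k\bmod4)$.
\item Similarly, $Y'\in b_{k+1}\circ Y_{k+1}$ for a carrier $Y_{k+1}\rhd Y'$. Hence $c'\e{b_{k+1}}c_{k+1}\e{Y_{k+1}}x_{k+1}$ for some $c_{k+1}$, and (S6) gives it the required role.
\item We have $b_{k+1}\in d_{\kappa(k+1)}\circ m$ for some $m$. Hence $c'\e{d_{\kappa(k+1)}}u_{k+1}\e mc_{k+1}$ for some $u_{k+1}$. By (S7), $\tau(u_{k+1})=U_{\kappa(k+1)}$.
\end{enumerate}
This proves (1) and (2). It also shows that $c_{k+1}\rhd u_{k+1}\rhd c_k$ and $u_{k+1}\rhd e$.

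If $u_k\in g\circ m$ and $g$ has a tag that $u_k$ lacks, then (S1) makes $\tau(m)$ a legal subset of $U_{\kappa(k)}$. So $m$ has $\nu$. Since $\kappa(1),\kappa(3),\ldots,\kappa(n-1)$ is $1,0,\ldots,1,0$, we obtain
\[
u_{n-1}\nf u_{n-3}\nf\cdots\nf u_1\nf e .
\]
In particular, $u_1$ is $(n+1)$-grounded.

It remains to show that $x_n\nf u_{n-1}$. We have $c_{n-1}\in u_{n-1}\circ m$ for some $m$, and $\tau(m)=\{\beta_{n-1}\}$ by (S1). Since $x_n\in Y_{n-1}\circ c_{n-1}$, Lemma~\ref{factor}(2) gives $p\e{c_{n-1}}x_n$ for some $p$ that has $\eta$. By (F2), $p\e mm'\e{u_{n-1}}x_n$ for some $m'$. By (S9), $m'$ has $\nu$.
\end{proof}

\begin{thm}\label{necessity}
If $S_\Phi$ has a weak model, then $\Phi$ is total.
\end{thm}
\begin{proof}
Fix $n=4l>0$, and take the objects given by Lemma~\ref{generate}. Write $s_k=(k\bmod4,a_k,a'_k)$ and $t_k=(k\bmod2,a_k)$. Then $a_0=r_0$, $a_{k+1}=f(a_k,a'_k)$ and $\out(s_k)=t_{k+1}$. Let
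\[
W_j=\inn(s_j)\,\inn(s_{j+1})\cdots\inn(s_n)\,F .
\]
A \emph{block} of a word is a maximal segment whose letters have the same parity. The parity of $\inn(s_k)$ is that of $\half k$, so $\inn(s_n)$ has parity 0, while $F$ begins with parity 1. Therefore $W_j$ has exactly $n+1-\half j$ blocks.

We claim that for each $j\le n$ we can write $W_j=\sigma^j\rho_{j+1}\cdots\rho_n$, where $x_j$ holds $\sigma^j$ at depth $j$, and each $\rho_i$ fits $t_i$. For $j=n$ this follows from Lemma~\ref{generate}(3) and Lemma~\ref{insert}. Assume it for some $j\geq1$. If $\sigma^j$ fitted $t_j$, then $W_j$ would have at most $n+1-j$ blocks, which is too few. So Lemma~\ref{pop} applies to $c_{j-1}\e{x_j}x_{j-1}$. Together with Lemma~\ref{insert}, it gives the claim for $j-1$.

By (S3) and the transitivity of $\nf$, the word $\rho_0=\sigma^0$ fits $t_0$. Hence $W_0=\rho_0\rho_1\cdots\rho_n$, where each $\rho_i$ has constant parity. As $W_0$ has $n+1$ blocks, the words $\rho_i$ are exactly its blocks. Thus $\inn(s_k)$ lies in $\rho_{\half k}$, and so it fits $t_{\half k}$. This means that $a'_k=a_{\half k}$. By induction, $r_k$ is defined and equals $a_k$ for all $k\le n$. Since $n$ can be arbitrarily large, $\Phi$ is total.
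\end{proof}

\section{From Recurrences to Models}\label{model}

Assume now that $\Phi$ is total. Put $t_k=(k\bmod2,r_k)$, and for $k>0$ put $s_k=(k\bmod4,r_k,r_{\half k})$. Then $\inn(s_k)=t_{\half k}$ and $\out(s_k)=t_{k+1}$ for all $k$.

We construct a mingle model of $S_\Phi$ in two stages. First we define a set $M$ with a commutative and associative multi-valued product. Then we define a frame in which every point has a \emph{class} in $M$, and the edges labeled by a point depend only on its class.

\subsection{The Classes}

In $M$ we use an additional private tag $\hat k$ for each $k\geq0$. These tags will not be part of the colors.

The set $M$ contains a \emph{base}, with one element for each basic tag set. The element with tag set $\{\nu,\varepsilon_t\}$ is called $e_t$. The following branches, listed from the bottom up, grow above the base:
\begin{itemize}
\item a single element $Y$;
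\item $c_0,\ u_1,\ c_1,\ u_2,\ c_2,\ldots$;
\item for each $k\geq0$: \ $v_{k,\half k},\ldots,v_{k,k},\ Y_k,\ N_k,\ \{B_k,x_k,z_k\}$.
\end{itemize}
The elements of the base all have the same height, and so do $B_k$, $x_k$ and $z_k$. The tag sets are:
\[
\begin{array}{lll}
\tau(Y)=\{\nu,\eta\},&\tau(c_k)=\{\beta_k\},&\tau(u_k)=U_{\kappa(k)},\\
\tau(v_{k,j})=V_{t_j},&\tau(Y_k)=\{\nu,\eta,\beta_0,\beta_1\},&\tau(N_k)=\{\nu,\beta_{k-1}\},\\
\tau(B_k)=\{\hat k,\beta_k\},&\tau(x_k)=\{\hat k,\nu,\beta_0,\beta_1\},&\tau(z_k)=\{\hat k,\nu,\eta,\beta_0,\beta_1\}.
\end{array}
\]
Let $D(x)$ consist of the base and of the elements on the branch of $x$ that are not higher than $x$. Finally, $M$ contains an element $\top$ that has all tags, including the private ones, and $D(\top)=\{\top\}$.

\begin{defi}
Let $L(x)$ be the set of all sequences $\sigma_1\cdots\sigma_l$ of sets of tags for which there are $g_1,\ldots,g_l\in D(x)$, of non-decreasing height, with $\sigma_i\subseteq\tau(g_i)$. We write $y\preceq x$ if $L(y)\subseteq L(x)$. We write $y\le x$ if $y\preceq x$ and $\tau(y)\subseteq\tau(x)$.
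\end{defi}

Both relations are preorders, $\top$ is greatest in both, and $y\in D(x)$ implies $y\preceq x$. Note that $y\le Y$ only for $y=Y$.

\begin{lem}\label{order}\
\begin{enumerate}[(1)]
\item If $y\preceq x$, then $y\le y'$ for some $y'\in D(x)$.
\item If $B_k\preceq x$, then $x\in\{B_k,x_k,z_k,\top\}$, and so $B_k\le x$.
\item $c_k\le B_k$, $\ c_k\le N_{k+1}\le x_{k+1}\le z_{k+1}$, and $Y\preceq N_k$.
\item If $y\preceq x_{k+1}$ and $y$ does not fit $t_{k+1}$, then $y\preceq x_k$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $\tau(y)\in L(x)$, there is a highest $y'\in D(x)$ with $\tau(y)\subseteq\tau(y')$. If $\sigma\in L(y)$, then $\sigma\,\tau(y)\in L(y)\subseteq L(x)$, and so $\sigma\in L(y')$.

(2) This follows from (1), because of the tag $\hat k$.

(3) The only point that needs an argument is $c_k\preceq v_{k,k}$. For $k=0$, map $c_0$ to the base element with tag $\beta_0$. Let $k=4l+i$ with $1\le i\le4$. The sequence $\kappa(1),\ldots,\kappa(k)$ begins with 1. It has $2l+1$ blocks if $i=1$, and $2l+2$ blocks otherwise. The interval $[\half k,k]$ contains at least that many consecutive numbers beginning with an odd one: start at $2l+1$ if $i\le3$, and at $2l+3$ if $i=4$. Map the elements $u_j,c_j$ of successive blocks to the corresponding elements $v_{k,\cdot}$, map $c_0$ as before, and fix the base. This map is monotone and preserves tags.

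(4) By (1), $y\le v_{k+1,j}$ for some $j\le k$. Clearly $v_{k+1,j}\preceq v_{k,j}$.
\end{proof}

\begin{defi}
For $x,y,z\in M$, we let $x\in y\cdot z$ if one of the following holds:
\begin{itemize}
\item (\emph{tame} case) $y\preceq x$ and $z\preceq x$, and moreover $y\le x$ or $z\le x$;
\item (\emph{wild} case) for some $k$ we have $B_k\le x$, and moreover $y\le B_k$ or $z\le B_k$.
\end{itemize}
\end{defi}

\begin{lem}\label{product}\
\begin{enumerate}[(1)]
\item The product is commutative and associative.
\item If $x\in y\cdot z$, then $y\le x$ or $z\le x$. Moreover, $x'\in y'\cdot z'$ whenever $x\le x'$, $y'\le y$ and $z'\le z$.
\item If $x\in y\cdot z$, then $x\in m\cdot z$ for some $m\in y\cdot z$. One can take $m=B_k$ if $y\le B_k\le x$ for some $k$, and $m=x$ otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
Commutativity, (2) and (3) are immediate. For associativity we show that $x\in(y\cdot z)\cdot w$ is equivalent to a symmetric condition: either $y,z,w\preceq x$ and one of the three is $\le x$, or $B_k\le x$ for some $k$ and one of the three is $\le B_k$.

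Let $m\in y\cdot z$ and $x\in m\cdot w$. If the second product is wild, or both are tame, then the condition follows from (2). If the first is wild and the second is tame, then $B_k\le m\preceq x$ for the relevant $k$, and Lemma~\ref{order}(2) applies.

Conversely, assume the condition. In its second form, take $m=\top$ if $w\le B_k$, and $m=B_k$ otherwise. In its first form, take $m=x$ if $y\le x$ or $z\le x$. If only $w\le x$, use Lemma~\ref{order}(1) to choose $y',z'\in D(x)$ with $y\le y'$ and $z\le z'$, and let $m$ be the higher of the two.
\end{proof}

\subsection{The Frame}

The set $K$ consists of a point $o$ and, for each $k\ge0$, of the following points:
\begin{itemize}
\item two copies of $M$, namely $C_k=\{[x]_k\mid x\in M\}$ and $X_k=\{\tup x_k\mid x\in M\}$, where $[x]_k$ and $\tup x_k$ have class $x$;
\item two further points $\bc_k$ and $\bc'_k$, both of class $c_k$;
\item a set $H_k$ of further points: $\bx_k$ of class $x_k$, and $\bv_{k,j}$ of class $v_{k,j}$ for $\half k\le j\le k$.
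\end{itemize}
The class of $p\neq o$ is denoted by $\bar p$. Four points of $C_k$ receive names:
\[
\bg_k=[c_k]_k,\quad\bw_k=[B_k]_k,\quad\bu_{k+1}=[u_{k+1}]_k,\quad\bn_{k+1}=[N_{k+1}]_k .
\]
Let $A_k$ contain exactly one point for each class in $D(x_k)$ other than $e_{\inn(s_k)}$. This point is taken from $H_k$ if possible, and from $X_k$ otherwise.

\begin{defi}
$R_o$ is the identity relation. A point of class $y$ labels the edge $o\to q$ iff $q\ne o$ and $y\le\bar q$. For $p\neq o$, it labels the edge $p\to q$ iff $q\ne o$, the edge is \emph{admissible} (that is, $\bar q\in y\cdot\bar p$), and one of the following holds for some $k$:
\begin{enumerate}[(E1)]
\item $p\in C_k$ and $q\in C_k\cup\{\bc_k,\bc'_k\}$; or $p=\bc'_k$ and $q\in C_k$.
\item $p\in X_k\cup H_k$ and $q\in X_k$; or $p\in A_k$ and $q\in H_k$.
\item $p\in X_k\cup H_k$, $q=\bx_k$ and $y\le B_k$.
\item $y\preceq c_k$, and the edge is one of these:
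\begin{itemize}
\item $\bc_k\to\bc'_k$ or $\bc_k\to\bg_k$;
\item $\bc_k\to\bc_k$, provided that $y\le c_k$;
\item $\bc'_k\to\bc_k$, provided that $y$ lacks $\beta_{k+1}$;
\item $\bc'_k\to\bc'_k$, provided that $y$ lacks both $\beta_{k+1}$ and $\delta_{\kappa(k+1)}$.
\end{itemize}
\item $p\in\{\bc'_k,\bu_{k+1}\}$, $q\in\{\bc_{k+1},\bg_{k+1}\}$ and $y\le c_{k+1}$.
\item $p=\bc'_k$, $q=\bx_{k+1}$ and $y=Y$.
\item $p\in\{\bc'_k,\bn_{k+1}\}$, $q=\bx_{k+1}$ and $y\le N_{k+1}$.
\item $p=\bc_k$, $q\in\{\bx_k,\bx_{k+1}\}$, and either $y=Y$ or $y\le x_{k+1}$.
\item $p=\bc_k$, and $q$ is $\tup{B_{k+1}}_{k+1}$, $\tup{z_{k+1}}_{k+1}$ or $\tup\top_{k+1}$.
\item $p=\bc_k$ and $q=\bw_k$; or $p\in\{\bc_k,\bw_k\}$, $q=\tup{B_k}_k$ and $y$ lacks $\nu$.
\item $p=\bw_k$, $q=\bx_k$, $y$ fits $t_{k+1}$, and either $y\preceq x_k$ or $y\preceq x_{k+1}$.
\end{enumerate}
\end{defi}

By Lemma~\ref{order}(3), admissibility is automatic in all clauses except (E1), (E2) and (E9). In (E9) it means $y\le B_{k+1}$ for the first target and $y\preceq z_{k+1}$ for the second, and it is automatic for the third.

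From now on we use classes as labels. Every clause is preserved when $y$ decreases, so
\[
\tag{$*$}y'\le y\ \text{ implies }\ R_y\subseteq R_{y'}.
\]

\begin{lem}\label{lift}
Let $q\in H_k$ and $\bar q\in y\cdot z$. Then $m\e yq$ for some $m\in X_k\cup H_k$ with $z\le\bar m$.
\end{lem}
\begin{proof}
If the product is wild, then $q=\bx_k$. Take $m=\tup z_k$ if $y\le B_k$, and $m=\tup{B_k}_k$ otherwise. Suppose that it is tame. If $z\le\bar q$, take $m=q$. Otherwise $y\le\bar q$. Choose $z'\in D(\bar q)$ with $z\le z'$. If $z'=e_{\inn(s_k)}$, replace it by $v_{k,\half k}$, which also belongs to $D(\bar q)$ and is $\geq z'$. Let $m$ be the point of $A_k$ of class $z'$.
\end{proof}

The following lemma is the key step.

\begin{lem}\label{split}
If $y\in y_1\cdot y_2$ and $p\e yq$, then $p\e{y_1}m\e{y_2}q$ for some $m$.
\end{lem}
\begin{proof}
Recall that $y_1\le y$ or $y_2\le y$. Recall also that $y\in y_1\cdot y_2$ is tame, and hence $y_1,y_2\preceq y$, unless $B_j\le y$ for some $j$. We go through the kinds of edges.

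\emph{Source $o$.} Here $\bar q\in y_2\cdot y_1$, and we need $m$ with $y_1\le\bar m$ and $m\e{y_2}q$. Take $[y_1]_k$ if $q\in C_k\cup\{\bc_k,\bc'_k\}$, take $\tup{y_1}_k$ if $q\in X_k$, and use Lemma~\ref{lift} if $q\in H_k$.

\emph{(E1) and (E2).} By associativity there is $z\in y_1\cdot\bar p$ with $\bar q\in y_2\cdot z$. In (E1) take $m=[z]_k$. In (E2) take $m=\tup z_k$ if $q\in X_k$. If $q\in H_k$, take the point given by Lemma~\ref{lift}. The edge $p\e{y_1}m$ is then admissible, and it exists because $p\in A_k$.

\emph{(E3).} Take $m=\tup{B_k}_k$ if $y_1\le y$, and $m=\tup\top_k$ if $y_2\le y$.

\emph{(E4).} Take $m=\bg_k$.

\emph{(E5).} If $y_1\le c_{k+1}$, take $m=\bg_{k+1}$. Otherwise $y_2\le y$, and $y_1\preceq u_{k+1}$ by Lemma~\ref{order}(1). If $p=\bu_{k+1}$ or $y_1\le u_{k+1}$, take $m=\bu_{k+1}$. In the remaining case $p=\bc'_k$ and $y_1\preceq c_k$. So $\tau(y_1)$ is contained in a basic set or in some $U_j$. It follows that $y_1$ lacks $\beta_{k+1}$, since otherwise $y_1\le c_{k+1}$. It also lacks $\delta_{\kappa(k+1)}$, since otherwise $y_1\le u_{k+1}$. Take $m=\bc'_k$.

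\emph{(E6).} If $y_1=Y$, take $m=q$. Otherwise $y_2=Y$, and $y_1$ is $\le$ some element of the base. If $y_1$ has $\beta_{k+1}$, then $y_1\le c_{k+1}$, and we take $m=\bc_{k+1}$. If not, take $m=\bc_k$. In both cases the second edge is given by (E8).

\emph{(E7).} Take $m=q$ if $y_1\le y$, and $m=\bn_{k+1}$ if $y_2\le y$.

\emph{(E8) with $q=\bx_{k+1}$ and $y=Y$.} Take $m=q$ if $y_1=Y$. Otherwise take $m=\bc'_k$, using (E4) and (E6).

\emph{(E8) with $q=\bx_{k+1}$ and $y\le x_{k+1}$, and (E9).} If $\bar q=\top$, take $m=q$. Otherwise $B_{k+1}\le\bar q$ and $y\preceq z_{k+1}$. Take $m=\tup{B_{k+1}}_{k+1}$ if $y_1\le B_{k+1}$, and $m=\tup\top_{k+1}$ if $y_2\le B_{k+1}$. If neither holds, then the product is tame and $\bar q\neq B_{k+1}$. In that case take $m=q$ if $q=\bx_{k+1}$ and $y_1\le y$, and take $m=\tup{z_{k+1}}_{k+1}$ otherwise.

\emph{(E10).} If $q=\bw_k$ or $y_1\le y$, take $m=q$. Otherwise take $m=\bw_k$.

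\emph{(E8) with $q=\bx_k$, and (E11).} In both cases $y$ satisfies the condition in (E11). If $y_2$ satisfies it too, take $m=\bw_k$. Otherwise $y_2\not\le y$, and so $y_1\le y$. If the product is tame, then $y_2$ does not fit $t_{k+1}$. Hence $y_2\preceq x_k$ by Lemma~\ref{order}(4), and we take $m=\bx_k$. If it is wild, then $y_1\le B_j$ for some $j$. Hence $y_1$ lacks $\nu$, and we take $m=\tup{B_k}_k$.
\end{proof}

\begin{prop}\label{isframe}
$\tup{K,\circ,\{o\}}$ is a mingle frame.
\end{prop}
\begin{proof}
The edges $o\e xx$ exist by definition. The loops $x\e xx$ are given by (E1), (E2) and (E4).

For (F2) and (F4), let $x\in y\circ z$. If $y=o$, then $x=z$. If $z=o\neq y$, then $R_x\subseteq R_y$ by $(*)$. In both cases the conditions are trivial. Otherwise $\bar x\in\bar y\cdot\bar z$. Then (F2) follows from Lemma~\ref{split} and commutativity, and (F4) follows from Lemma~\ref{product}(2) and $(*)$.

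For (F3), take $m=q$ if the label or the source of the edge is $o$. For the other edges the witnesses are as follows.
\begin{itemize}
\item (E1) and (E2): a point whose class is given by Lemma~\ref{product}(3). It is taken from $C_k$ in (E1), from $X_k$ if $q\in X_k$, and from $A_k$ if $q\in H_k$.
\item (E3): $\tup{B_k}_k$. \quad (E4): $\bg_k$. \quad (E5): $\bg_{k+1}$. \quad (E6) and (E7): $\bn_{k+1}$.
\item (E8): $\bx_{k+1}$. \quad (E9) and (E10): $q$. \quad (E11): $\bw_k$.\qedhere
\end{itemize}
\end{proof}

\subsection{The Coloring}

Give $o$ the unit color. Every other point receives the tags of its class, without the private ones. The points $\bc_k$, $\bc'_k$ and $\bw_k$ have the roles $\ro c(i)$, $\ro c'(i)$ and $\ro w(i)$, where $i=k\bmod4$. The points $\bx_k$ and $\bv_{k,j}$ have the roles $\ro x(s_k)$ and $\ro v(s_k)$. The copies in $C_0$ of the base and of $Y$ are seeds. All remaining points are plain. Note that the carriers are exactly the points of class $Y$.

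\begin{thm}\label{sufficiency}
If $\Phi$ is total, then $S_\Phi$ has a mingle model.
\end{thm}
\begin{proof}
We check the constraints in the colored frame just defined. (D1) holds by loops in $C_0$, (D2) by (E8), and (S1) by Lemma~\ref{product}(2) and the definition of the edges that involve $o$. We shall use the following observation:
\begin{quote}
An edge into $\bx_l$ has its source in $X_l\cup H_l$, or else its source is one of $o,\bc_l,\bw_l,\bc_{l-1},\bc'_{l-1},\bn_l$. None of these six points is active or has a tag $\varepsilon_t$.
\end{quote}

(S2) Let $q\in H_k$. A label with $\nu$ excludes (E3), so a source that is active or has $\varepsilon_{\inn(s_k)}$ lies in $A_k$. The only such points of $A_k$ are of the form $\bv_{k,j}$. If $\bv_{k,j}$ has $\varepsilon_t$, then it has $t$.

(S3) If the label is $o$, there is nothing to prove. Otherwise, since $p$ has $\nu$, we have $\bar p\not\le B_0$. So admissibility gives $y\preceq x_0$. All elements of $D(x_0)$ fit $t_0$, and Lemma~\ref{order}(1) applies.

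(S4) Let $p=\bc_k$. Then $m$ is one of $\bx_k$, $\bx_{k+1}$, $\bw_k$, $\tup{z_{k+1}}_{k+1}$ and $\tup\top_{k+1}$. The second edge goes from $\bc_l$ to $\bx_l$ for some $l\equiv k\pmod4$, so $\bar m\le x_{l+1}$ by (E8). This excludes the last two candidates, which have $\eta$. It excludes $\bx_k$ and $\bw_k$, which have $\hat k$. Hence $m=\bx_{k+1}$ and $l=k$.

(S5) Let $p=\bc_k$. A label with $\delta_0$ also has $\nu$, so $m$ is one of $\bc'_k$, $\bg_k$, $\bw_k$, $\tup{z_{k+1}}_{k+1}$ and $\tup\top_{k+1}$. There is no edge from $\bg_k$ or $\bw_k$ to a head of phase $k+1$. From the last two candidates, the edge to $\bx_{k+1}$ with label $Y$ is not admissible. Hence $m=\bc'_k$.

(S6) Let $p=\bc'_k$. A label with $\beta_{k+1}$ leads only to $C_k\cup\{\bc_{k+1},\bg_{k+1}\}$. Among these points only $\bn_{k+1}$ and $\bc_{k+1}$ have an edge to a head of phase $k+1$. Since $Y\not\le N_{k+1}$, we get $m=\bc_{k+1}$.

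(S7) Let $p=\bc'_k$. A label with $\delta_{\kappa(k+1)}$ leads only to $C_k\cup\{\bc_k\}$. Among these points only $\bu_{k+1}$ has an edge to a point of role $\ro c(k+1)$.

(S8) Let $p$ be $\bc_k$ or $\bw_k$. A label with $\nu$ does not lead to $\tup{B_k}_k$. It does not lead to $\bc_k$ either: from $\bc_k$ this would require $y\le c_k$, and from $\bw_k$ it is not admissible. So $m$ lies in $C_k\cup X_{k+1}\cup\{\bc'_k,\bx_k,\bx_{k+1}\}$. Among these points only $\bx_k$ and $\bw_k$ have an edge to a head of phase $k$. The first has $\nu$. For the second, (E11) says that $z$ fits $t_{k+1}=\out(s_k)$.

(S9) Suppose that $m$ lacks $\nu$. Since $p$ has $\eta$, it has $\nu$, and so $\bar p\not\le\bar m$. Hence $y\le\bar m$, and $m$ has $\beta_i$. Moreover, either $\bar p\preceq\bar m$, and then $\eta$ occurs in $D(\bar m)$, or $B_j\le\bar m$ for some $j$. As $m$ lacks $\nu$, in both cases $\bar m=B_j$ for some $j$, and $j\equiv i\pmod2$. On the other hand, let $q=\bx_l$. The label $z$ is active, so the second edge is given by (E2) or (E11). Thus $m\in A_l\cup\{\bw_l\}$, which forces $j=l\equiv i+1\pmod2$. This is a contradiction.
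\end{proof}

\section{Undecidability}\label{main}

\begin{thm}[Main Theorem]\label{mainthm}
Let $\mathbf L$ be any set of formulas such that $\E^+\subseteq\mathbf L\subseteq\EM'$. Then the halting problem is many-one reducible to $\mathbf L$, by a reduction that produces only positive formulas.
\end{thm}
\begin{proof}
Given a recurrence $\Phi$, let $\varphi$ be the formula that Proposition~\ref{formula} assigns to $S_\Phi$. If $\Phi$ is total, then $\varphi\notin\EM'$ by Theorem~\ref{sufficiency}. If it is not total, then $\varphi\in\E^+$ by Theorem~\ref{necessity}. Hence $\varphi\in\mathbf L$ iff $\Phi$ is not total, and Lemma~\ref{rec} applies.
\end{proof}

\begin{cor}
$\EM$ is undecidable. More precisely, $\EM$, $\EM'$ and their positive fragments are $\Sigma^0_1$-complete.\qed
\end{cor}

\begin{cor}
Some positive formula is not provable in $\EM$, although it is valid in every finite matrix that validates the axioms and rules of $\EM$.
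\end{cor}
\begin{proof}
These matrices can be enumerated effectively. If they refuted all positive non-theorems, then the positive fragment of $\EM$ would be decidable \cite{Ha58}.
\end{proof}

\section{Conclusions and Further Work}

We can now complete the answer to the decision problem for the five systems mentioned in the introduction:

\begin{quote}
\emph{Among $\mathbf T$, $\E$, $\mathbf R$, $\EM$ and $\mathbf{RM}$, only $\mathbf{RM}$ is decidable.}
\end{quote}

The construction also indicates why mingle has such different effects on $\E$ and on $\mathbf R$. In our frame the points $\bc_k$, $\bc'_k$ and $\bg_k$ have the same class, so they satisfy the same implications. Yet they behave differently as sources of edges. This cannot happen in $\mathbf R$, where every formula is equivalent to an implication.

The number of variables in our formulas grows with the recurrence, and we have not determined how many are really needed. Another open direction is the logic obtained by adding unrestricted mingle to $\mathbf T$. Our model does not validate that axiom, and so Theorem~\ref{mainthm} says nothing about it.

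\end{document}
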